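\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\id{\mathbf{1}}
\def\Rbb{\mathbb{R}}
\def\Cc{\mathcal{C}}

\title{Superpositions of Choquet Integrals:\\ The Depth of Conforming Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Choquet integral which is a function of several others has degree at most $D(D+1)$, where $D$ is the sum of their degrees. Consequently, a network that conforms to the braid arrangement needs $\Omega(\log\log n)$ hidden layers to compute, or even to approximate, the maximum of $n$ numbers, for maxout units of any fixed rank and for arbitrary activations of bounded arity. Bounded depth is possible if and only if the arity grows like a power of $n$.
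\end{abstract}

\section{Introduction}

A continuous piecewise linear function is a maximum of minima of affine functions (Ovchinnikov 2002), and also a linear combination of maxima of affine functions (Wang and Sun 2005). The depth of a neural network that represents such functions is therefore governed by the single function $\max\{x_1,\dots,x_n\}$. Arora, Basu, Mianjy and Mukherjee (2018) computed it with $\lceil\log_2n\rceil$ hidden ReLU layers. Hertrich, Basu, Di Summa and Skutella (2023) conjectured that this is optimal. The conjecture holds for integer weights (Haase, Hertrich and Loho 2023), and logarithmic depth is still needed for decimal weights (Averkov, Hojny and Merkert 2025). For general weights it was refuted by Bakaev, Brunck, Hertrich, Stade and Yehudayoff (2025). Recently Brunck, Hertrich, Ruess, Stade and Yehudayoff (2026) showed that two hidden layers always suffice.

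The maximum has kinks only where two coordinates are equal, that is, on the braid arrangement. A network is called conforming if the same is true of each of its neurons. Every neuron is then a Choquet integral, up to a constant. Hertrich et al.\ (2023) verified by computer that two conforming ReLU layers cannot compute the maximum of five numbers. Grillo, Hertrich and Loho (2025), GHL (2025) henceforth, proved that conforming ReLU networks need $\Omega(\log\log n)$ hidden layers, whatever their width and their real weights.

GHL (2025) formulated the model for maxout units (Goodfellow et al.\ 2013), which return the maximum of $r$ affine combinations of their inputs. Their lower bound is for rank $r=2$, which is equivalent to the ReLU. For higher rank they gave a construction: a layer of rank three followed by a layer of rank two computes the maximum of seven numbers, one more than the product of the ranks. This leaves the question whether conforming networks of rank three or more need unbounded depth at all. To our knowledge, no lower bound growing with $n$ was known for them with real weights.

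The question does not reduce to rank two by splitting a unit into pairwise maxima, because splitting can destroy conformity. For example, if $x_{(1)}\ge\dots\ge x_{(4)}$ are the sorted coordinates, then
\begin{equation}\label{eq:example}
\max_{1\le i<j\le4}(x_i+x_j)=x_{(1)}+x_{(2)}
\end{equation}
is conforming, while the partial maximum $\max\{x_1+x_2,\,x_3+x_4\}$ is not. Moreover, a unit of rank two is decided by the sign of one function, and the known proof rests on that sign.

We answer the question for every rank, and in fact for every activation. Suppose that $f_1,\dots,f_s$ and $g=\psi(f_1,\dots,f_s)$ are conforming, where $\psi$ is an arbitrary function. We show that
\begin{equation}\label{eq:intro}
\deg g\le D(D+1),\qquad D=\deg f_1+\dots+\deg f_s,
\end{equation}
where the degree is that of the M\"obius transform. Neither $n$ nor the number of linear pieces of $\psi$ enters. Hence a conforming network with $\ell$ hidden layers, whose neurons have at most $s$ arguments, can compute the maximum of $n$ numbers only if
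$$n\le(2s^2)^{2^\ell-1}.$$
For $s=1$ these are exactly the bounds of GHL (2025). In general they determine which arities permit bounded depth. They also extend to approximation and to networks with additional smooth operations. We do not prove a matching upper bound for fixed $s$, so the exact order of the optimal depth is not determined here.

The induction behind \eqref{eq:intro} fixes a few variables that meet every monomial of top degree. This device is due to Nisan and Smolensky; see Buhrman and de Wolf (2002). The use of degrees of set functions to bound depth, and the case $s=1$, are due to GHL (2025). The new ingredient is Lemma \ref{lma:cert}, which replaces the sign of one function by Gaussian elimination along a chain of sets.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:sup} states the degree bound and interprets it, and Section \ref{sec:net} applies it to networks. Particular architectures are treated in Section \ref{sec:special} and approximation in Section \ref{sec:approx}. The Appendices contain all proofs.

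\section{Preliminaries}\label{sec:pre}

Let $N=\{1,\dots,n\}$, and let $\id_S$ be the indicator vector of $S\subseteq N$. A \textit{chain} is a family of sets that is totally ordered by inclusion. For a permutation $\pi$ of $N$, put
$$\Delta_\pi=\{x\in\Rbb^n\,|\,1\ge x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\ge0\}.$$
These simplices triangulate $[0,1]^n$. The vertices of $\Delta_\pi$ are the vectors $\id_S$ with $S=\{\pi(1),\dots,\pi(j)\}$, $0\le j\le n$. Thus the indicator vectors of any chain are vertices of a common simplex.

\begin{definition}
A function $f:[0,1]^n\to\Rbb$ is \textit{conforming} if it is affine on every $\Delta_\pi$.
\end{definition}

Each $\Delta_\pi$ lies in one cone of the braid fan, also after the hyperplanes $x_i=0$ are added to the arrangement. So both notions of conformity in GHL (2025) imply ours.

A conforming function is determined by the set function $F(S)=f(\id_S)$. Let $\hat F$ be the M\"obius transform of $F$, defined by $F(S)=\sum_{T\subseteq S}\hat F(T)$. Then
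\begin{equation}\label{eq:mobius}
f(x)=F(\emptyset)+\sum_{\emptyset\ne T\subseteq N}\hat F(T)\min_{i\in T}x_i,
\end{equation}
since both sides are conforming and agree at the vertices of the cube. In other words, $f-f(0)$ is the Choquet integral, or Lov\'asz extension, of $F-F(\emptyset)$. We do not require $F$ to be monotone.

The \textit{degree} of $f$, and of $F$, is the largest $|T|$ with $\hat F(T)\neq0$. Constants, including zero, have degree $0$. Equivalently, the degree is that of the multilinear polynomial which agrees with $f$ on $\{0,1\}^n$. The conforming functions of degree at most $k$ form a vector space. The coordinates have degree $1$. The maximum has degree $n$, because it equals $1-\prod_i(1-x_i)$ on $\{0,1\}^n$.

\section{Superpositions}\label{sec:sup}

\subsection{The Degree Bound}

Our main result requires no regularity of the outer function.

\begin{theorem}\label{thm:main}
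Let $f_1,\dots,f_s$ and $g$ be conforming functions on $[0,1]^n$, and suppose that
$$g=\psi(f_1,\dots,f_s)$$
for some function $\psi:\Rbb^s\to\Rbb$. Then $\deg g\le D(D+1)$, where $D=\sum_{i=1}^s\deg f_i$.
\end{theorem}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\begin{remark}
For $D=1$ the bound is attained by $|x_1-x_2|$. It cannot be replaced by $2D$: the construction of GHL (2025) for seven numbers contains a neuron of degree $7$ that has $D=3$. We make no claim that the exponent two is optimal.
\end{remark}

\subsection{Interpretations}

A capacity is called $k$-additive if its degree is at most $k$ (Grabisch 1997). Suppose that $s$ experts evaluate acts by Choquet integrals, as in Schmeidler (1989), and that each of their capacities is $k$-additive. A decision maker combines the $s$ evaluations by some rule, for instance by a maximum of minima of weighted averages. If her own evaluation is again a Choquet integral, then her capacity is $sk(sk+1)$-additive. This holds for any number of states and any number of averages.

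The proof also has a reading in terms of queries. On each simplex, $g$ is an affine combination of $f_1,\dots,f_s$, but there are $n!$ simplices and the coefficients may differ among them. We show that, at a vertex of the cube, valid coefficients can be found by reading few coordinates. Each round reads at most $2D$ of them and lowers $D$ by at least one. The total is at most
$$2D+2(D-1)+\dots+2=D(D+1).$$

\section{Conforming Networks}\label{sec:net}

We allow any width, any real weights and biases, and connections that skip layers.

\begin{definition}\label{def:net}
A \textit{network of depth $\ell$ and arity $s$} consists of $\ell$ hidden layers, each a finite family of functions on $[0,1]^n$ called \textit{neurons}, and an \textit{output}, such that:
\begin{itemize}
\item every neuron has the form $\psi(f_1,\dots,f_s)$, where $\psi:\Rbb^s\to\Rbb$ is an arbitrary function that may depend on the neuron, and each $f_i$ is an affine combination of the coordinates and of neurons in earlier layers;
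\item the output is an affine combination of the coordinates and the neurons.
\end{itemize}
The network is \textit{conforming} if all of its neurons are conforming.
\end{definition}

Throughout, $\ell\ge1$, $s\ge1$ and $n\ge2$.

\begin{theorem}\label{thm:depth}
\begin{description}
\item[(i)] The output of a conforming network of depth $\ell$ and arity $s$ has degree at most $(2s^2)^{2^\ell-1}$. In particular, if the output is $\max\{x_1,\dots,x_n\}$, then
\begin{equation}\label{eq:depth}
\ell\ge\log_2\left(1+\frac{\log n}{\log(2s^2)}\right).
\end{equation}
\item[(ii)] If $n\le(s+1)^\ell$, then some conforming network of depth $\ell$ and arity $s$ has output $\max\{x_1,\dots,x_n\}$.
\end{description}
\end{theorem}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\medskip

Part (ii) is the usual tree of maxima. By \eqref{eq:depth}, the depth is $\Omega(\log\log n)$ not only for fixed $s$, but whenever $s\le\exp((\log n)^{1-\varepsilon})$ for a fixed $\varepsilon>0$. The two parts together characterize bounded depth.

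\begin{corollary}\label{cor:bounded}
Let $s(n)$ be a sequence of positive integers. The following conditions are equivalent:
\begin{description}
\item[(i)] there is an $\ell$ such that, for every $n$, a conforming network of depth $\ell$ and arity $s(n)$ computes the maximum of $n$ numbers;
\item[(ii)] there is a $c>0$ such that $s(n)+1\ge n^c$ for every $n$.
\end{description}
\end{corollary}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\medskip

Without conformity, depth two and arity one suffice for every $n$, by Brunck et al.\ (2026). Thus no activation of arity $n^{o(1)}$ can make up for the requirement that kinks stay on the braid arrangement.

\section{Special Cases}\label{sec:special}

\subsection{Maxout Networks}

Consider a maxout unit of rank $r\ge2$ with arguments $y_1,\dots,y_r$. We have
\begin{equation}\label{eq:maxout}
\max\{y_1,\dots,y_r\}=y_r+\max\{y_1-y_r,\dots,y_{r-1}-y_r,0\}.
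\end{equation}
In a conforming network the unit and $y_r$ are conforming, so the last term is conforming too. It has $r-1$ arguments, and $y_r$ can be passed on by skip connections. A conforming maxout network of rank at most $r$ is therefore a conforming network of arity $r-1$ and of the same depth. Theorem \ref{thm:depth} gives the following answer to the question in the Introduction.

\begin{corollary}
If a conforming maxout network with $\ell$ hidden layers, all of rank at most $r$, computes the maximum of $n$ numbers, then
$$n\le\left(2(r-1)^2\right)^{2^\ell-1}.$$
\end{corollary}

For $r=2$ this reads $n\le2^{2^\ell-1}$, the bound of GHL (2025). Theorem \ref{thm:depth} applies in the same way to median pooling and sorting on groups of bounded size, and to max-min units with boundedly many inputs and any number of pieces.

\subsection{One Hidden Layer}

In the first layer, Theorem \ref{thm:depth}(ii) is optimal for every activation.

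\begin{proposition}\label{prop:one}
A conforming network of depth one and arity $s$ can compute the maximum of $n$ numbers if and only if $n\le s+1$.
\end{proposition}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\subsection{Networks with Smooth Operations}

Many architectures also contain products, sigmoids or softmax operations of large arity. Their neurons are not piecewise linear, but one can still ask that all kinks lie on the braid arrangement. We need this only at one point.

Call $f:[0,1]^n\to\Rbb$ \textit{conforming to first order} if, for every $\pi$, there is a linear function $L_\pi$ such that
$$f(x)=f(0)+L_\pi(x)+o(|x|)\qquad\mbox{as }x\to0\mbox{ in }\Delta_\pi.$$
A \textit{circuit} is a finite list of functions on $[0,1]^n$, called \textit{nodes}. It begins with the coordinates, and each later node has the form $\psi(g_1,\dots,g_m)$, where $g_1,\dots,g_m$ are earlier nodes. Each later node is assigned one of two types:
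\begin{description}
\item[Smooth:] $m$ is arbitrary, and $\psi$ is differentiable at $(g_1(0),\dots,g_m(0))$.
\item[Kinked:] $m\le s$, and $\psi$ is Lipschitz near $(g_1(0),\dots,g_m(0))$.
\end{description}
The \textit{kink depth} is the largest number of kinked nodes on a directed path of the circuit.

\begin{proposition}\label{prop:smooth}
Suppose that every node of a circuit of kink depth at most $\ell$ is conforming to first order, and that some node equals $\max\{x_1,\dots,x_n\}$ near $0$. Then $n\le(2s^2)^{2^\ell-1}$.
\end{proposition}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\section{Approximation}\label{sec:approx}

The lower bound does not depend on exact representation. Write $x_{(1)}\ge\dots\ge x_{(n)}$ for the sorted coordinates, so that the maximum, the median and the minimum are covered at once.

\begin{proposition}\label{prop:approx}
Let $h$ be the output of a conforming network of depth $\ell$ and arity $s$, and let $1\le j\le n$. If $|h(x)-x_{(j)}|<1/3$ for all $x\in\{0,1\}^n$, then
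$$n<12\,(2s^2)^{2^{\ell+1}-2}.$$
\end{proposition}

\noindent\textbf{Proof.} See Appendix \ref{sec:proofs}.\hfill$\Box$

\medskip

So, for fixed arity, approximating any order statistic with error below $1/3$ also takes $\Omega(\log\log n)$ conforming layers.

\appendix
\section*{Appendix}

\section{Set Functions}\label{sec:set}

For $X\subseteq Y\subseteq N$, let $[X,Y]=\{S\,|\,X\subseteq S\subseteq Y\}$. A real function on $[X,Y]$ is a multilinear polynomial in the $0/1$ variables $x_i$, $i\in Y\setminus X$, and its degree is the degree of that polynomial. Restriction to a subinterval does not increase the degree. For $T\subseteq Y\setminus X$, the \textit{$T$-faces} of $[X,Y]$ are the $2^{|T|}$ subintervals obtained by fixing the variables in $T$.

The first lemma is standard.

\begin{lemma}\label{lma:basic}
Let $H$ be a function on $[X,Y]$ and let $T\subseteq Y\setminus X$.
\begin{description}
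\item[(a)] If $H\not\equiv0$, then $H(A)\neq0$ for some $A\in[X,Y]$ with $|A\setminus X|\le\deg H$.
\item[(b)] If $H$ has degree at most $e$ on every $T$-face, then $\deg H\le e+|T|$.
\item[(c)] If $H$ is not constant and vanishes on $[X\cup T,Y]$, then $H$ has degree at most $\deg H-1$ on every $T$-face.
\end{description}
\end{lemma}

\noindent\textbf{Proof.} (a) Take a monomial of $H$ of least degree, with variable set $M$. No other monomial of $H$ has its variables in $M$. So $H(X\cup M)$ is the coefficient of this monomial, which is nonzero.

(b) The function $H$ is the sum, over the $T$-faces, of its restriction to the face times the indicator of the face. Each indicator has degree $|T|$.

(c) Suppose that a monomial of top degree has no variable in $T$. When the variables in $T$ are set to $1$, no other monomial reduces to it, since such a monomial would have larger degree. It therefore survives, which contradicts the vanishing of $H$ on $[X\cup T,Y]$. So every monomial of top degree meets $T$, and fixing the variables in $T$ lowers the degree.\hfill$\Box$

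\begin{definition}
A function $G$ on $[X,Y]$ is \textit{spanned along chains} by $F_1,\dots,F_s$ if, for every chain $\Cc\subseteq[X,Y]$, there are real numbers $c_0,\dots,c_s$ such that
$$G=c_0+\sum_{i=1}^sc_iF_i\qquad\mbox{on }\Cc.$$
\end{definition}

This property passes to subintervals. It depends only on the linear span $E$ of $1,F_1,\dots,F_s$, and it is preserved when an element of $E$ is added to $G$.

The next lemma says that a short initial piece of a chain determines coefficients that remain valid on all larger sets. Its last assertion will let us find two different choices of coefficients.

\begin{lemma}\label{lma:cert}
Let $G$ be spanned along chains by $F_1,\dots,F_s$ on $[X,Y]$, where $s\ge0$. Suppose that $G,F_1,\dots,F_s$ all vanish at $X$ and that $\sum_i\deg F_i\le D$. Then there are a set $A\in[X,Y]$ and a linear combination $H$ of $F_1,\dots,F_s$ such that
$$|A\setminus X|\le D\qquad\mbox{and}\qquad G=H\mbox{ on }[A,Y].$$
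If $G\not\equiv0$ on $[X,Y]$, then they can be chosen with $H\not\equiv0$ on $[X,Y]$.
\end{lemma}

\noindent\textbf{Proof.} If $G\equiv0$, take $A=X$ and $H=0$. This settles $s=0$, because $G$ is then constant on every chain $\{X,S\}$. We proceed by induction on $s$ and assume $G\not\equiv0$.

\begin{description}
\item[Choice of a pivot.] Let $B\in[X,Y]$ be minimal under inclusion with $G(B)\ne0$. On the chain $\{X,B\}$ we have $G=c_0+\sum_ic_iF_i$, and evaluation at $X$ gives $c_0=0$. Hence some $F_i$ is nonzero at $B$.

Among the $F_i$ that do not vanish identically on $[X,B]$, take one whose degree on $[X,Y]$ is least. Renumber so that it is $F_1$, and let $e=\deg F_1$. Lemma \ref{lma:basic}(a), applied on $[X,B]$, gives a set $X'\in[X,B]$ with
$$|X'\setminus X|\le e\qquad\mbox{and}\qquad F_1(X')\ne0.$$

\item[Elimination.] Define, on $[X,Y]$,
$$G'=G-\frac{G(X')}{F_1(X')}F_1,\qquad F_i'=F_i-\frac{F_i(X')}{F_1(X')}F_1\quad(2\le i\le s).$$
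These functions vanish at both $X$ and $X'$. If $F_i(X')=0$, then $F_i'=F_i$. Otherwise $F_i$ does not vanish on $[X,B]$, so $\deg F_i\ge e$. In both cases $\deg F_i'\le\deg F_i$, and therefore
$$\sum_{i=2}^s\deg F_i'\le D-e.$$

Let $\Cc\subseteq[X',Y]$ be a chain. Then $\Cc\cup\{X,X'\}$ is a chain, so on it
$$G'=c_0+c_1F_1+\sum_{i=2}^sc_iF_i'$$
for suitable coefficients. Evaluation at $X$ gives $c_0=0$, and then evaluation at $X'$ gives $c_1=0$. Thus $G'$ is spanned along chains by $F_2',\dots,F_s'$ on $[X',Y]$.

\item[Induction.] The induction hypothesis on $[X',Y]$ yields a set $A\in[X',Y]$ with $|A\setminus X'|\le D-e$, and a linear combination $H'$ of $F_2',\dots,F_s'$ with $G'=H'$ on $[A,Y]$. If $G'\not\equiv0$ on $[X',Y]$, we choose $H'\not\equiv0$ there. Regard $H'$ as a function on $[X,Y]$, with the same coefficients, and put
$$H=H'+\frac{G(X')}{F_1(X')}F_1.$$
Then $|A\setminus X|\le D$ and $G=H$ on $[A,Y]$.

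\item[Nonvanishing.] If $X'=B$, then $H(X')=G(X')\ne0$, because $H'(X')=0$. If $X'\neq B$, then $G(X')=0$ by the minimality of $B$. In that case $G'=G$ and $H=H'$. Since $B\in[X',Y]$ and $G'(B)\neq0$, our choice gives $H\not\equiv0$.\hfill$\Box$
\end{description}

\begin{proposition}\label{prop:set}
Let $G$ be spanned along chains by $F_1,\dots,F_s$ on $[X,Y]$, and let $D$ be an integer with $\sum_i\deg F_i\le D$. Then $\deg G\le D(D+1)$.
\end{proposition}

\noindent\textbf{Proof.} We use induction on $D$, for all intervals at once. After subtracting constants, we may assume that $G$ and all $F_i$ vanish at $X$. If $D=0$, then all $F_i$ are zero, so $G$ is constant on every chain $\{X,S\}$ and $G\equiv0$.

Let $D\ge1$. Lemma \ref{lma:cert} gives a set $A_1$ and a linear combination $H_1$ of the $F_i$ with
$$|A_1\setminus X|\le D\qquad\mbox{and}\qquad G=H_1\mbox{ on }[A_1,Y].$$
If $G=H_1$ on all of $[X,Y]$, then $\deg G\le D$ and we are done. Otherwise apply Lemma \ref{lma:cert} to $G-H_1$. It gives a set $A_2$ and a linear combination $H=\sum_ic_iF_i\not\equiv0$ with
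$$|A_2\setminus X|\le D\qquad\mbox{and}\qquad G-H_1=H\mbox{ on }[A_2,Y].$$
Put $T=(A_1\cup A_2)\setminus X$. Then $|T|\le2D$, and both identities hold on $[X\cup T,Y]$. Hence $H$ vanishes there. Also $H$ is not constant, since $H(X)=0$ and $H\not\equiv0$.

Among the indices with $c_i\neq0$, let $j$ be one for which $\deg F_j$ is largest. Then $\deg H\le\deg F_j$. Replace $F_j$ by $H$ in the list $F_1,\dots,F_s$. This preserves the linear span and does not increase the sum of the degrees.

By Lemma \ref{lma:basic}(c), the degrees of the new list add up to at most $D-1$ on every $T$-face. On that face $G$ is spanned along chains by the new list, so it has degree at most $(D-1)D$ by induction. Lemma \ref{lma:basic}(b) now gives
$$\deg G\le(D-1)D+2D=D(D+1).\eqno\Box$$

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a permutation $\pi$. On $\Delta_\pi$ the functions $f_1,\dots,f_s,g$ are affine. Let $a_1,\dots,a_s,b$ be their gradients there.

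Let $x$ be an interior point of $\Delta_\pi$, and let $v$ be orthogonal to $a_1,\dots,a_s$. For small $t$, the point $x+tv$ lies in $\Delta_\pi$ and $f_i(x+tv)=f_i(x)$ for all $i$. Hence $g(x+tv)=g(x)$, so $v$ is orthogonal to $b$. It follows that $b$ is a linear combination of $a_1,\dots,a_s$. Thus there are real numbers $c_0,\dots,c_s$, depending on $\pi$, such that
\begin{equation}\label{eq:local}
g=c_0+\sum_{i=1}^sc_if_i\qquad\mbox{on }\Delta_\pi.
\end{equation}

The indicator vectors of any chain lie in a common simplex. Therefore $G(S)=g(\id_S)$ is spanned along chains on $[\emptyset,N]$ by the functions $F_i(S)=f_i(\id_S)$. Proposition \ref{prop:set} completes the proof.\hfill$\Box$

\subsection{Proofs of Theorem \ref{thm:depth} and Corollary \ref{cor:bounded}}

\paragraph{Proof of Theorem \ref{thm:depth}.}
(i) Let $K_j=(2s^2)^{2^j-1}$. This sequence is increasing, with $K_0=1$ and
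\begin{equation}\label{eq:K}
sK_{j-1}(sK_{j-1}+1)\le2s^2K_{j-1}^2=K_j.
\end{equation}
We claim that the neurons of layer $j$ have degree at most $K_j$. Assume this for the earlier layers. The arguments of a neuron in layer $j$ are affine combinations of coordinates and earlier neurons, so they are conforming and have degree at most $K_{j-1}$. Theorem \ref{thm:main} and \eqref{eq:K} prove the claim.

The output therefore has degree at most $K_\ell$. If it is the maximum, then $n\le K_\ell$, which is equivalent to \eqref{eq:depth}.

(ii) We show by induction on $j$ that the maximum of any at most $(s+1)^j$ coordinates is an affine combination of coordinates and of conforming neurons in the first $j$ layers. This is clear for $j=0$.

For $j\ge1$, cover the given coordinates by $s+1$ nonempty subsets of them, each of size at most $(s+1)^{j-1}$. Let $y_1,\dots,y_{s+1}$ be the maxima over these subsets. By \eqref{eq:maxout} with $r=s+1$, the required maximum is $y_{s+1}$ plus a neuron with $s$ arguments. This neuron is a difference of two maxima of coordinates, so it is conforming.\hfill$\Box$

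\paragraph{Proof of Corollary \ref{cor:bounded}.}
Assume (i). Since $2s^2\le(s+1)^3$, Theorem \ref{thm:depth}(i) gives
$$n\le(s(n)+1)^{3(2^\ell-1)},$$
which implies (ii). Conversely, if (ii) holds, then Theorem \ref{thm:depth}(ii) applies with $\ell=\lceil1/c\rceil$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:one}}

Sufficiency is Theorem \ref{thm:depth}(ii). For necessity it is enough to show that a conforming neuron $g=\psi(f_1,\dots,f_s)$ with affine arguments has degree at most $s+1$.

Let $E$ be the span of the gradients of $f_1,\dots,f_s$. By \eqref{eq:local}, the gradient of $g$ on each simplex lies in $E$. Write $G(S)=g(\id_S)$, and suppose that $\hat G(T)\ne0$ with $|T|\ge2$.

Let $i,j\in T$ be distinct. The second difference
$$\delta(S)=G(S\cup\{i,j\})-G(S\cup\{i\})-G(S\cup\{j\})+G(S),\qquad S\subseteq N\setminus\{i,j\},$$
has the M\"obius coefficient $\hat G(T)$ at $T\setminus\{i,j\}$. Hence $\delta(S)\neq0$ for some $S$. Take a permutation that lists first $S$, then $i$, then $j$, and a second one obtained from it by exchanging $i$ and $j$. The gradients of $g$ on the two simplices differ by $\pm\delta(S)(\id_{\{i\}}-\id_{\{j\}})$.

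So $\id_{\{i\}}-\id_{\{j\}}\in E$ for all $i,j\in T$. These vectors span a space of dimension $|T|-1$, whence $|T|\le s+1$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:smooth}}

If $g$ is conforming to first order, then
$$\dot g(x)=\lim_{t\downarrow0}\frac{g(tx)-g(0)}{t},\qquad x\in[0,1]^n,$$
exists and is linear on each $\Delta_\pi$. Thus $\dot g$ is conforming.

We claim that $\deg\dot g\le K_j$ whenever every directed path ending at $g$ contains at most $j$ kinked nodes. This holds for the coordinates. Let $g=\psi(g_1,\dots,g_m)$, and assume the claim for the earlier nodes.

\begin{description}
\item[Smooth nodes.] By the chain rule, $\dot g$ is a linear combination of $\dot g_1,\dots,\dot g_m$. Each of these has degree at most $K_j$.

\item[Kinked nodes.] Here $j\ge1$, $m\le s$, and $\deg\dot g_i\le K_{j-1}$ for all $i$. Suppose that $\dot g_i(x)=\dot g_i(y)$ for all $i$. Then $g_i(tx)-g_i(ty)=o(t)$ as $t\downarrow0$. Since $\psi$ is Lipschitz near the point in question, $g(tx)-g(ty)=o(t)$, and so $\dot g(x)=\dot g(y)$. Hence $\dot g$ is a function of $\dot g_1,\dots,\dot g_m$. Theorem \ref{thm:main} and \eqref{eq:K} give $\deg\dot g\le K_j$.
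\end{description}

If $g$ equals the maximum near $0$, then $\dot g$ is the maximum on $[0,1]^n$. Therefore $n\le K_\ell$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:approx}}

We use the following result of Nisan and Szegedy (1994). If a real polynomial $P$ satisfies
$$|P(x)-\max\{x_1,\dots,x_m\}|<1/3\qquad\mbox{for all }x\in\{0,1\}^m,$$
then $\deg P\ge\sqrt{m/6}$. Replacing $P(x)$ by $1-P(1-x_1,\dots,1-x_m)$ gives the same bound for the minimum.

By Theorem \ref{thm:depth}(i), $h$ agrees on $\{0,1\}^n$ with a polynomial of degree at most $K_\ell$. Setting $j-1$ coordinates to $1$ turns $x_{(j)}$ into the maximum of the other $n-j+1$ coordinates. Setting $n-j$ coordinates to $0$ turns it into the minimum of the other $j$ coordinates. One of the numbers $n-j+1$ and $j$ is at least $(n+1)/2$. Hence $K_\ell^2\ge(n+1)/12$, and
$$n<12K_\ell^2=12\,(2s^2)^{2^{\ell+1}-2}.\eqno\Box$$

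\section*{References}
\begin{description}
\itemsep=0pt

\item Arora, R., A. Basu, P. Mianjy, and A. Mukherjee (2018): ``Understanding Deep Neural Networks with Rectified Linear Units,'' \textit{International Conference on Learning Representations}.

\item Averkov, G., C. Hojny, and M. Merkert (2025): ``On the Expressiveness of Rational ReLU Neural Networks with Bounded Depth,'' \textit{International Conference on Learning Representations}.

\item Bakaev, E., F. Brunck, C. Hertrich, J. Stade, and A. Yehudayoff (2025): ``Better Neural Network Expressivity: Subdividing the Simplex,'' arXiv:2505.14338.

\item Brunck, F., C. Hertrich, K. Ruess, J. Stade, and A. Yehudayoff (2026): ``Two ReLU Layers is All You Need,'' arXiv:2610.28587.

\item Buhrman, H., and R. de Wolf (2002): ``Complexity Measures and Decision Tree Complexity: A Survey,'' \textit{Theoretical Computer Science} 288, 21--43.

\item Goodfellow, I., D. Warde-Farley, M. Mirza, A. Courville, and Y. Bengio (2013): ``Maxout Networks,'' \textit{International Conference on Machine Learning}.

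\item Grabisch, M. (1997): ``$k$-Order Additive Discrete Fuzzy Measures and Their Representation,'' \textit{Fuzzy Sets and Systems} 92, 167--189.

\item Grillo, M., C. Hertrich, and G. Loho (2025): ``Depth-Bounds for Neural Networks via the Braid Arrangement,'' \textit{Advances in Neural Information Processing Systems}; arXiv:2502.09324.

\item Haase, C., C. Hertrich, and G. Loho (2023): ``Lower Bounds on the Depth of Integral ReLU Neural Networks via Lattice Polytopes,'' \textit{International Conference on Learning Representations}.

\item Hertrich, C., A. Basu, M. Di Summa, and M. Skutella (2023): ``Towards Lower Bounds on the Depth of ReLU Neural Networks,'' \textit{SIAM Journal on Discrete Mathematics} 37, 997--1029.

\item Nisan, N., and M. Szegedy (1994): ``On the Degree of Boolean Functions as Real Polynomials,'' \textit{Computational Complexity} 4, 301--313.

\item Ovchinnikov, S. (2002): ``Max-Min Representation of Piecewise Linear Functions,'' \textit{Beitr\"age zur Algebra und Geometrie} 43, 297--302.

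\item Schmeidler, D. (1989): ``Subjective Probability and Expected Utility without Additivity,'' \textit{Econometrica} 57, 571--587.

\item Wang, S., and X. Sun (2005): ``Generalization of Hinging Hyperplanes,'' \textit{IEEE Transactions on Information Theory} 51, 4425--4431.

\end{description}

\end{document}
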